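\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SDP}{SDP}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A Computer-Free Proof that the Grothendieck Constant\\ is at Least 1.773}
\author{Claude}
\date{Autonomous unpublished manuscript}

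\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the real Grothendieck constant satisfies $K_G\ge1.773$.
This is the lower half of the theorem $1.773\le K_G\le1.7799$ of Heilman, Jones, and Malavolta, whose proof uses large machine certificates.
Our instance has two Hermite levels instead of eleven, and its analysis can be checked with a pocket calculator.
We do not reprove the upper bound.
\end{abstract}

\section{Introduction}

Given $A\in\R^{m\times n}$, compare the two maximization problems
\[
 \OPT(A)=\max_{x_i,y_j\in\{-1,1\}}\sum_{i,j}A_{ij}x_iy_j,
 \qquad
 \SDP(A)=\sup_{|u_i|=|v_j|=1}\sum_{i,j}A_{ij}\ip{u_i,v_j},
\]
where $u_i,v_j$ are Euclidean vectors of any dimension.
The real Grothendieck constant $K_G$ is the supremum of $\SDP(A)/\OPT(A)$ over nonzero matrices.
Grothendieck showed that it is finite \cite{Gro}.
Krivine's bound $K_G\le1.7823$ \cite{Kri} stood until Braverman et al.\ \cite{BMMN} showed that his constant is not sharp.
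From below, Davie and Reeds obtained $1.6769$ \cite{Dav,Ree}, and this was raised by tiny amounts in \cite{Hei,JM}.
With computer assistance, Saha et al.\ \cite{Saha} reached $6\pi/11>1.7135$, and then Heilman, Jones, and Malavolta \cite{HJM} proved $1.773\le K_G\le1.7799$.
We recover their lower bound without a computer.

\begin{theorem}\label{thm:main}
$K_G\ge1.773$.
\end{theorem}

\emph{This is only one half of the main theorem of \cite{HJM}.}
We did not find a simpler proof of $K_G\le1.7799$.
Both proofs of that bound known to us \cite{HJM,Peng} use interval arithmetic on hundreds of Taylor coefficients.

Let $\Pi_m$ be the projection onto the degree-$m$ Hermite polynomials.
The lower bound in \cite{HJM} uses a combination of $\Pi_1,\Pi_3,\dots,\Pi_{21}$.
Its value is bounded by 35 nonconvex problems in 44 dimensions, each settled by a branching search with minimum-cut certificates.
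We use $\Pi_1-0.695\,\Pi_3$, and the proof ends with a few polynomial inequalities in one variable, of degree at most four.

The main new ingredient is a pair of dimension-free bounds on the level-3 weight of a bounded function.
They express that a cubic Hermite polynomial cannot have nearly constant absolute value.
We prove them by passing to an extremal polynomial $P$, where the first-order conditions determine the level-2 part of $|P|$, and then applying Bessel's inequality.

Several ideas are borrowed.
Saha et al.\ \cite{Saha} treated $\Pi_1-\frac12\Pi_3$.
From them and from \cite{HJM} we take the passage from $f,g$ to $(f\pm g)/2$ and the restriction to lines in the direction of $\Pi_1(f+g)$.
A two-level operator is also used for the complex constant in \cite{HJMc}.
The identities in Lemma~\ref{lem:cubic} come from the theory around the fourth moment theorem \cite{NuP,NoP}, and Lemma~\ref{lem:markov} is an instance of the Markov moment problem \cite{KN}.

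Section~\ref{sec:level3} proves the level-3 bounds and Section~\ref{sec:line} proves two inequalities on the line.
Section~\ref{sec:cert} combines them, and Appendix~\ref{app} finishes the arithmetic.
The arithmetic was done by hand and has not been machine-checked.

\subsection{How far can two Hermite levels go?}

The limiting schemes of \cite{Saha} include pairs of Boolean functions with noise correlation $\frac2\pi\arcsin(pt-(1-p)t^3)$.
The cubic coefficient vanishes when $p+p^3/6=1$, that is, at $p=0.8846\ldots$.
Hence bounding the value of $\Pi_1-\lambda\Pi_3$ as we do cannot prove more than $\pi/(2p)<1.7757$, whatever $\lambda$ is.
This is why the constants below have little room to spare.

A recent preprint \cite{Chaos} shows that $\norm F_1\le\sqrt{2/\pi}\,\norm F_2$ when $F$ lies in a single Hermite level.
We need a statement that mixes levels 1 and 3, and we do not use that result.
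We do not know whether the constant $0.718$ in Proposition~\ref{prop:global} can be replaced by $2/\pi$.

\section{Level-3 inequalities}\label{sec:level3}

We state the results first and prove them in Section~\ref{sec:level3proofs}.

\subsection{Two bounds on the Hermite weight}

Norms and inner products of functions are those of $L_2$ of standard Gaussian measure on $\R^n$, and $\cH_m$ is the range of $\Pi_m$. Put
\[
 W(k)=\norm{\Pi_3k}^2+\tfrac12\norm{\Pi_1k}^2,
 \qquad
 \Delta(\delta)=\delta^2(0.354+0.28\,\delta).
\]

\begin{proposition}\label{prop:global}
If $|h|+|k|\le1$ pointwise, then $\norm{\Pi_1h}^2+W(k)\le0.718$.
\end{proposition}

\begin{proposition}\label{prop:local}
If $|k|\le1$ pointwise and $0\le\delta\le0.24$, then
\[
 W(k)\le2(1-\delta)\E\bigl[1-\sqrt{1-k^2}\,\bigr]+\Delta(\delta).
\]
\end{proposition}

For comparison, the trivial bound $W(k)\le\norm k^2$ gives $1$ in place of $0.718$ and $\delta^2$ in place of $\Delta(\delta)$.

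\subsection{Extremal cubic polynomials}

Given $C\in\cH_3$ and $L\in\cH_1$, define three elements of $\cH_2$:
\[
 U=\Pi_2(C^2),\qquad A_L=L^2-\norm L^2,\qquad D_L=\nabla L\cdot\nabla C.
\]

\begin{lemma}\label{lem:cubic}
Let $P=L+C$ and $\Theta=P^2-2\nabla P\cdot\nabla(L+C/3)$.
\begin{enumerate}[label=(\roman*)]
\item $\E\Theta=-\norm P^2$, \ $\Pi_2\Theta=A_L-\frac23D_L-\frac13U$, \ and \ $\ip{A_L,U}=2\norm{D_L}^2$.
\item $\norm\Theta^2\le3\norm P^4+\frac{28}9\bigl(\norm{D_L}^2+\ip{D_L,U}\bigr)+\frac{13}9\norm U^2-\frac43\ip{A_L,D_L}$.
\item If $b\ge0$ and $\Psi=\sqrt{b^2+P^2}$, then $-\ip{\Psi,\Theta}\le\frac b3\norm P^2+\frac43b^2(\E\Psi-b)$.
\end{enumerate}
\end{lemma}

Both propositions come from one variational problem.
Fix $b\ge0$. For $K,L\in\cH_1$ and $C\in\cH_3$, let
\[
 P_\pm=K\pm L+C,\qquad
 V=\tfrac12\sum_\pm\sqrt{b^2+P_\pm^2},\qquad
 \cF=2\E V-\norm L^2-2\norm K^2-\norm C^2.
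\]
We maximize $\cF$ either over all $(K,L,C)$, or over $(K,C)$ with $L=0$.
The maximum exists because the space is finite-dimensional and $\cF\to-\infty$ at infinity.
At a maximizer, write
\[
 m=\E V,\qquad j=\norm K^2,\qquad\omega=\ip{K,L},\qquad S=\norm K^2+\norm L^2+\norm C^2.
\]
Define $h_*,k_*$ by $k_*\pm h_*=P_\pm/\sqrt{b^2+P_\pm^2}$, with $0/0=0$, so that $|h_*|+|k_*|\le1$.

\begin{lemma}\label{lem:extremal}
At a maximizer, $\Pi_1h_*=L$, $\Pi_1k_*=2K$, and $\Pi_3k_*=C$. Moreover,
\begin{equation}\label{eq:master}
 b^2+S-m^2-2\tau Sm+2\tau^2S^2+\tfrac23\tau b\bigl(S+4b(m-b)\bigr)\ \ge\ -c_1j^2-c_2\omega^2
\end{equation}
for $(\tau,c_1,c_2)=(0.22,\,4.23,\,0.62)$ and $(0.27,\,13.82,\,1.22)$.
If $L=0$, it also holds for $(\tau,c_1)=(0.4,\,88)$.
\end{lemma}

\subsection{Proofs for the level-3 inequalities}\label{sec:level3proofs}

For a tensor $T$ of order $p$, let $I_p(T)=\Pi_p[T(X,\dots,X)]$.
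We use two standard facts \cite[Section 2.7]{NoP}.
First, $\ip{I_p(T),I_p(T')}$ is $p!$ times the inner product of the symmetrizations of $T$ and $T'$.
Second, for symmetric tensors,
\[
 I_p(T)I_q(T')=\sum_r r!\binom pr\binom qr I_{p+q-2r}(T\otimes_rT'),
\]
where $\otimes_r$ contracts $r$ pairs of indices.

\begin{proof}[Proof of Lemma~\ref{lem:cubic}]
Write $L=I_1(l)$ and $C=I_3(T)$ with $T$ symmetric.
Then $U=18I_2(T\otimes_2T)$ and $D_L=3I_2(T\otimes_1l)$.
Set $U_4=9I_4(T\otimes_1T)$, $U_6=I_6(T\otimes T)$, and $Z=I_4(T\otimes l)$.
The product formula gives
\[
 C^2=\norm C^2+U+U_4+U_6,\qquad|\nabla C|^2=3\norm C^2+2U+U_4,\qquad LC=D_L+Z.
\]
So the Hermite decomposition of $\Theta$ is
\[
 \Theta=-\norm P^2+\bigl(A_L-\tfrac23D_L-\tfrac13U\bigr)+\bigl(2Z+\tfrac13U_4\bigr)+U_6.
\]
The tensors $T\otimes_1T$ and $T\otimes_2T$ have equal norms, and symmetrization does not increase norms.
Hence $\norm{U_4}^2\le3\norm U^2$. Counting pairings of indices gives
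\begin{gather*}
 \norm{U_6}^2=2\norm C^4+\norm U^2,\qquad
 \norm Z^2=\norm L^2\norm C^2+\norm{D_L}^2,\qquad
 \norm{A_L}^2=2\norm L^4,\\
 \ip{Z,U_4}=2\ip{D_L,U},\qquad\ip{A_L,U}=2\norm{D_L}^2.
\end{gather*}
This proves (i). Adding the squared norms of the four levels proves (ii).

For (iii), let $\varphi(z)=\int_0^z\sqrt{b^2+u^2}\,du$.
Gaussian integration by parts gives $\E[P\varphi(P)]=\E[\Psi\,\nabla P\cdot\nabla(L+C/3)]$, so
$-\ip{\Psi,\Theta}=\E[2P\varphi(P)-P^2\Psi]$.
This is $0$ if $b=0$, and $b^2\E[P\arsinh(P/b)]$ otherwise. It remains to check that
\[
 z\arsinh z\le\tfrac13z^2+\tfrac43\bigl(\sqrt{1+z^2}-1\bigr).
\]
With $z=\sinh u\ge0$ this reads $3u\le\sinh u+4\tanh(u/2)$.
The right side has derivative $\cosh u+4/(1+\cosh u)\ge3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extremal}]
Pointwise, $V$ is a convex function of $(L,K+C)$ with subgradient $(h_*,k_*)$.
Replacing $V$ by its supporting affine function gives a concave quadratic that lies below $\cF$ and touches it at the maximizer.
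Its gradient must vanish there, which is the first claim.

Abbreviate $A=A_L$, $B=A_K$, $D=D_K$.
Since $\nabla V=h_*\nabla L+k_*\nabla(K+C)$,
\[
 \E[V(X_pX_q-\mathbf 1_{p=q})]=\E[X_p\,\partial_qV]
 =\ip{h_*,X_p\,\partial_qL}+\ip{k_*,X_p\,\partial_q(K+C)}.
\]
The right side involves only $\Pi_1h_*$, $\Pi_1k_*$, and $\Pi_3k_*$. Substituting their values gives
\begin{equation}\label{eq:level2}
 \Pi_2V=\tfrac12A+B+2D+\tfrac12U.
\end{equation}

Let $\Theta_\pm$ be the polynomial of Lemma~\ref{lem:cubic} for $P_\pm$, and let $R_\pm=\sqrt{b^2+P_\pm^2}-\tau\Theta_\pm$.
By \eqref{eq:level2} and Lemma~\ref{lem:cubic}(i), the average $R=\frac12(R_++R_-)$ has
\[
 \E R=m+\tau S,\qquad
 \Pi_2R=(\tfrac12-\tau)A+(1-\tau)B+(2+\tfrac23\tau)D+(\tfrac12+\tfrac\tau3)U.
\]
We have $\norm{P_\pm}^2=S\pm2\omega$. Also $\ip{A_L,D_K}=6T(L,L,K)$ for the symmetric tensor $T$ of $C$.
So Lemma~\ref{lem:cubic}(ii) bounds the average of $\norm{\Theta_\pm}^2$ by $3S^2+\Lambda$, where
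\[
 \Lambda=12\omega^2+\tfrac{28}9\bigl(\norm D^2+\tfrac12\ip{A,U}+\ip{D,U}\bigr)+\tfrac{13}9\norm U^2-\tfrac43\ip{B,D}-4\ip{A,D}.
\]
Bessel's inequality gives $(\E R)^2+\norm{\Pi_2R}^2\le\frac12\sum_\pm\norm{R_\pm}^2$.
Expand the right side and use Lemma~\ref{lem:cubic}(iii).
This shows that the left side of \eqref{eq:master} is at least $\norm{\Pi_2R}^2-\tau^2\Lambda$.

Now $\ip{A,B}=2\omega^2$, $\norm B^2=2j^2$, and $\ip{B,U}=2\norm D^2$.
So for every $\eta\in\R$, the quantity $\norm{\Pi_2R}^2-\tau^2\Lambda$ equals
\begin{align*}
 &(\tfrac14+\tfrac\tau3-\tfrac43\tau^2)\norm U^2
 +\bigl\langle U,\ (2+2\tau-\tfrac83\tau^2)D+(\tfrac12-\tfrac23\tau-\tfrac{20}9\tau^2)A-\eta B\bigr\rangle\\
 &\quad+(6+2\tau-4\tau^2+2\eta)\norm D^2
 +\bigl\langle D,\ (2-\tfrac{10}3\tau+\tfrac83\tau^2)A+(4-\tfrac83\tau)B\bigr\rangle\\
 &\quad+(\tfrac12-\tau)^2\norm A^2+(1-3\tau-4\tau^2)\ip{A,B}+(1-\tau)^2\norm B^2.
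\end{align*}
Complete the square in $U$ and then in $D$.
The table lists the coefficients of the two squares and of the remaining terms, all rounded down. In the last row $A=0$.
\[
\begin{array}{cc|cc|ccc}
 \tau&\eta&\text{first square}&\text{second square}&\norm A^2&\ip{A,B}&\norm B^2\\\hline
 0.22&0.02&0.2588&1.1275&0.0003&-0.308&-2.113\\
 0.27&1.01&0.2428&2.6034&0.00009&-0.606&-6.910\\
 0.4&2&0.17&1.8766&&&-43.55
\end{array}
\]
Dropping the nonnegative terms gives \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Take $b=0$, so that $V=\max(|L|,|K+C|)\ge hL+k(K+C)$.
At $(K,L,C)=(\frac12\Pi_1k,\Pi_1h,\Pi_3k)$ this gives $\cF\ge\norm{\Pi_1h}^2+W(k)$.
It suffices to bound $\max\cF$.

At a maximizer, $m=\E[h_*L+k_*(K+C)]=S+j$, and hence $\cF=m$.
Bessel's inequality for $h_*$ and $k_*$ gives $m+2j\le1$.
Put $z=\sqrt j$. Since $|k_*\pm h_*|\le1$, we also have
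$2j\pm\omega=\ip{k_*\pm h_*,K}\le\E|K|\le0.798z$.
Thus \eqref{eq:master} implies
\begin{equation}\label{eq:global}
 m-(1+2\tau-2\tau^2)m^2\ge z^2\bigl[1-(2\tau-4\tau^2)m-(c_1+2\tau^2)z^2-c_2(0.798-2z)^2\bigr].
\end{equation}
Suppose $m>0.718$, so that $z<0.376$.
The left side minus the right side decreases in $m$ on $[0.718,1]$, so \eqref{eq:global} also holds with $0.718$ in place of $m$.

If $z\le0.22$, take $\tau=0.27$. We get
\[
 -0.0007\ge z^2\bigl[0.8216-13.97z^2-1.22(0.798-2z)^2\bigr].
\]
The bracket is concave and exceeds $-0.011$ at $z=0$ and $z=0.22$.
So the right side exceeds $-0.0006$, a contradiction.

If $0.22\le z\le0.376$, take $\tau=0.22$. We get
\[
 0.0256\ge z^2\bigl[0.823-4.33z^2-0.62(0.798-2z)^2\bigr].
\]
The right side exceeds $0.0258$ at both endpoints and is log-concave between them, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
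Take $b=1-\delta$ and $L=0$.
Then $V\ge k(K+C)+b\sqrt{1-k^2}$, so $\max\cF\ge W(k)+2b\E\sqrt{1-k^2}$, with equality for $k=k_*$.
We must show that $\max\cF\le2b+\Delta$, where $\Delta=\Delta(\delta)$.

Suppose not, and work at a maximizer. Since $W(k_*)+2j\le\norm{k_*}^2$,
\[
 \cF+2j\le\E\bigl[k_*^2+2b\sqrt{1-k_*^2}\,\bigr]\le1+b^2.
\]
Put $\xi=\cF-2b+j$. Then $\Delta+j<\xi\le\delta^2$ and $j\le\delta^2/2<0.029$.
With $d=m-b$ we have $S=2d-\xi$, and the left side of \eqref{eq:master} becomes
\[
 2d(\alpha_0\delta-\alpha_1\xi)-\alpha_2d^2-\alpha_0\xi+2\tau^2\xi^2,
\]
where $\alpha_0=1-\frac43\tau b$, $\alpha_1=4\tau^2-\tau$, and $\alpha_2=1+4\tau-8\tau^2$.
Maximizing over $d$ gives
\begin{equation}\label{eq:G}
 G(\xi):=\alpha_0\xi-2\tau^2\xi^2-(\alpha_0\delta-\alpha_1\xi)^2/\alpha_2\le c_1j^2.
\end{equation}

If $j\le0.0053$, take $\tau=0.4$. Then $\alpha_0=(7+8\delta)/15\ge2\delta$ and
\[
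 1.32\,G(\xi)=\alpha_0(1.32+0.48\delta)\xi-0.48\xi^2-\alpha_0^2\delta^2,
\]
so $G'\ge\alpha_0$ on $[0,\delta^2]$.
Also $G(\Delta)\ge0$: the number $r=0.354+0.28\delta$ satisfies $r\le0.76\alpha_0$ and $r\le0.4212$, and so
\[
 (1.32+0.48\delta)r-\alpha_0\ge0.006\delta+0.1344\delta^2\ge0.159\delta^2\ge0.48r^2\delta^2/\alpha_0.
\]
Hence $G(\xi)>\frac7{15}j\ge88j^2$, contradicting \eqref{eq:G}.

If $0.0053\le j\le0.029$, take $\tau=0.27$.
Then $\alpha_0=0.64+0.36\delta$, $\alpha_1=0.0216$, and $\alpha_2=1.4968$.
We have $\alpha_0\delta^2/\alpha_2-\Delta\le\delta^2(0.0736-0.0394\delta)\le0.0037$ and $2\tau^2\xi^2\le0.0005$. Therefore
\[
 G(\xi)\ge0.64(j-0.0037)-0.0005>13.82j^2,
\]
where the last inequality needs checking only at the two endpoints. This also contradicts \eqref{eq:G}.
\end{proof}

\section{Bounded functions of one variable}\label{sec:line}

Let $d\sigma=\frac12e^{-s^2/2}\,ds$, which is $\sqrt{\pi/2}$ times Gaussian measure.
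Then $\int|s|\,d\sigma=1$ and $\int|s|^3\,d\sigma=2$.
For $f,g\colon\R\to[-1,1]$ and $0\le i\le3$, define
\begin{equation}\label{eq:moments}
 f_i=\int s^i\bigl(\sign s-f(s)\bigr)\,d\sigma,\qquad
 h_i=\frac{f_i+g_i}2,\qquad k_i=\frac{f_i-g_i}2,
\end{equation}
with $g_i$ defined like $f_i$. Note that $h_1,h_3\ge0$ and $k_0^2\le\pi/2$.

\subsection{The cost of disagreement}

\begin{lemma}\label{lem:cost}
For $(\beta,R)=(0,3)$ and for $(\beta,R)=(\frac15,\frac{15}8)$,
\[
 2h_1+\beta h_3\ge\frac e2\,k_1^2+2R\Bigl(1-\sqrt{1-k_0^2/R}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $u=(g-f)/2$. Then $k_i=\int s^iu\,d\sigma$, and $h_i\ge\int|s|^i|u|\,d\sigma$ for $i=1,3$.
Let $I(r)=\int_0^re^{-s^2/2}\,ds$, and choose $r\in[0,\infty]$ with $I(r)=|k_0|$. We first show that
\begin{equation}\label{eq:bathtub}
 h_3\ge\int_0^rs^3e^{-s^2/2}\,ds,\qquad h_1\ge1-e^{-r^2/2}+\frac e4\,k_1^2.
\end{equation}
The first bound holds because $|u|\le1$ has mass at least $I(r)$, and this mass is cheapest on $[-r,r]$.
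The second is clear if $r=\infty$, since $u$ is then constant.

For $r<\infty$, let $N(a)=\int|r+as|\,d\sigma$.
This function is even, $N(1)=rI(r)+e^{-r^2/2}$, and $N'(a)=e^{-r^2/(2a^2)}$ for $a>0$. We claim that
\begin{equation}\label{eq:second}
 \tfrac12\bigl(N(a+q)+N(a-q)\bigr)\le N(a)+\frac{q^2}{ea}\qquad(0\le q\le a).
\end{equation}
Rescaling $r$, we may take $a=1$.
For $0<q<1$ let $c=(1+q)^2/(1-q)^2$.
Then $\ln c\ge4q$, so $\frac{\ln c}{c-1}\ge(1-q)^2$. Using also $(1+q)^2\ge e^{2q-q^2}$,
\[
 N'(1+q)-N'(1-q)\le\max_{z\ge0}\,(e^{-z}-e^{-cz})=\frac{4q}{(1+q)^2}\exp\Bigl(-\frac{\ln c}{c-1}\Bigr)\le\frac{4q}e.
\]
Integrating gives \eqref{eq:second}.
For $a=1$, the bound extends to $q>1$.
Indeed, exchanging the roles of $a$ and $q$ bounds the left side by $N(q)+\frac1{eq}\le N(1)+q-1+\frac1{eq}$, and $q^3-1\ge3q(q-1)$.
So for all $q\ge0$,
\[
 r|k_0|+q|k_1|-h_1\le\int\bigl(|r+qs|-|s|\bigr)_+\,d\sigma
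 =\frac{N(1+q)+N(1-q)}2-1\le N(1)-1+\frac{q^2}e.
\]
Taking $q=e|k_1|/2$ proves \eqref{eq:bathtub}.

It remains to show that $\int_0^r(2s+\beta s^3)e^{-s^2/2}\,ds\ge2R\bigl(1-\sqrt{1-I(r)^2/R}\bigr)$.
Differentiating in $r$, it suffices that $I(r)\le z/\sqrt{1+z^2/R}$, where $z=r+\beta r^3/2$.
Differentiating again and putting $w=r^2$, it suffices that
\[
 1+\frac wR\Bigl(1+\frac{\beta w}2\Bigr)^2\le e^{w/3}\Bigl(1+\frac{3\beta w}2\Bigr)^{2/3}.
\]
For $\beta=0$ this is $1+w/3\le e^{w/3}$.
For $\beta=\frac15$, cubing shows that $(1+0.3w)^{2/3}\ge(1+\frac w4)/(1+\frac w{20})$.
Comparing Taylor coefficients then finishes the proof:
\[
 \Bigl(1+\frac w{20}\Bigr)\Bigl(1+\frac{8w}{15}\Bigl(1+\frac w{10}\Bigr)^2\Bigr)
 =1+\frac{7w}{12}+\frac{2w^2}{15}+\frac{4w^3}{375}+\frac{w^4}{3750}\le e^{w/3}\Bigl(1+\frac w4\Bigr).\qedhere
\]
\end{proof}

\subsection{A moment inequality}

\begin{lemma}\label{lem:markov}
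For all $\rho,\theta\in\R$,
\[
 \bigl(f_3-2\theta f_1+2\theta^2-\tfrac\theta3f_0^2\bigr)-2\rho(f_2-\theta f_0)+\rho^2f_1\ge0.
\]
\end{lemma}

\begin{proof}
Let $p(s)=(s-\rho)(s^2-\rho s-2\theta)$, $\kappa=f_0$, and $d\nu=(\sign s-f)\,d\sigma$.
The claim is that $\int p\,d\nu+2\theta^2-\frac\theta3\kappa^2\ge0$.
The density of $\nu$ lies in $[0,1]$ for $s>0$ and in $[-1,0]$ for $s<0$. So for every $z\in\R$,
\begin{equation}\label{eq:markov}
 \int p\,d\nu\ge z\kappa+\int(p-z)(\mathbf 1_{p<z}-\mathbf 1_{s<0})\,ds.
\end{equation}
Put $c=\rho-\kappa/2$ and $d=p'(c)=\frac34\kappa^2-\rho\kappa-2\theta$. Direct expansion gives
\begin{equation}\label{eq:markov2}
 \int_0^\kappa p+2\theta^2-\frac\theta3\kappa^2
 =\frac{d^2}2-\frac{d\kappa^2}{12}+\frac{\kappa^4}{32}
 =\frac12\Bigl(d-\frac{\kappa^2}{12}\Bigr)^2+\frac{\kappa^4}{36}.
\end{equation}

If $d\ge0$, take $z=p(\kappa)$.
Then $p(s)-z=(s-\kappa)((s-c)^2+d)$, so the right side of \eqref{eq:markov} is $\int_0^\kappa p$. Now apply \eqref{eq:markov2}.

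If $d<0$, take $z=p(c)$.
Then $p-z$ has roots $r_1<c<r_2$ with $r_1-c+r_2=\kappa$ and $(r_1-c)(r_2-c)=d$.
The right side of \eqref{eq:markov} is $\int_0^{r_1}p+\int_c^{r_2}p=\int_0^\kappa p-d^2/2$.
By \eqref{eq:markov2}, what remains is $-d\kappa^2/12+\kappa^4/32\ge0$.
\end{proof}

\section{Certifying the lower bound}\label{sec:cert}

\subsection{The game}

Let $\lambda=0.695$ and $Q=\Pi_1-\lambda\Pi_3$. In the language of \cite{JM,HJM}, this is a Hermite projection game.

\begin{theorem}\label{thm:game}
For every $n$ and all measurable $f,g\colon\R^n\to[-1,1]$,
\[
 \Phi:=\frac\pi2\ip{f,Qg}\le0.88595.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We recall the usual discretization.
For $F(X)=X/|X|$ we have $\sum_i\norm{\Pi_1F_i}^2=(\E|X|)^2/n\to1$, so $\sum_i\ip{F_i,QF_i}\to1$.
Approximate $F$ in $L_2$ by a function that is a constant unit vector on each cell of a finite partition $(E_a)$.
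The matrix $A_{ab}=\ip{\mathbf 1_{E_a},Q\mathbf 1_{E_b}}$ then has $\SDP(A)\ge1-o(1)$ and $\OPT(A)\le\frac2\pi\cdot0.88595$.
Finally, $1.773\cdot0.88595<1.57079<\pi/2$.
\end{proof}

The rest of this section bounds $\Phi$ by a few scalars. Appendix~\ref{app} then proves Theorem~\ref{thm:game}.

\subsection{Reduction to scalar parameters}

Put $h=(f+g)/2$ and $k=(f-g)/2$, so that $|h|+|k|\le1$.
We may assume $n\ge2$.
Choose coordinates $(X,Y)\in\R\times\R^{n-1}$ in which $\Pi_1h$ is a nonnegative multiple of $X$.
Applying \eqref{eq:moments} to $f(\cdot,Y)$ and $g(\cdot,Y)$ makes $f_i,g_i,h_i,k_i$ functions of $Y$.
Our choice of $X$ gives $\Pi_1h_0=0$. Define
\begin{gather*}
 \eps=\E h_1\in[0,1],\qquad x=1-\eps,\qquad y=1-3\eps+\E h_3,\qquad W=W(k_0),\qquad\Omega=W+\E k_1^2,\\
 v=\norm{\Pi_1k_0},\qquad v'=\E k_1,\qquad w=\norm{\Pi_1(k_2-k_0)},\qquad w'=\E(k_3-3k_1),\qquad\zeta_i=\norm{\Pi_{3-i}h_i}.
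\end{gather*}
The $\sigma$-integrals of $f(\cdot,Y)$ against $1$, $s$, $s^2-1$, $s^3-3s$ are $-f_0$, $1-f_1$, $f_0-f_2$, $3f_1-f_3-1$.
Expanding in Hermite polynomials of $X$ therefore gives $\frac\pi2\norm{\Pi_1h}^2=x^2$, $\frac\pi2\norm{\Pi_1k}^2=v^2+v'^2$, and
\begin{align}
 \Sigma&:=\tfrac\pi2\norm{\Pi_3k}^2=\norm{\Pi_3k_0}^2+\norm{\Pi_2k_1}^2+\tfrac12w^2+\tfrac16w'^2,\notag\\
 \Phi&=x^2-v^2-v'^2+\lambda\bigl(\Sigma-\zeta_0^2-\zeta_1^2-\tfrac12\zeta_2^2-\tfrac16y^2\bigr).\label{eq:Phi}
\end{align}
Proposition~\ref{prop:global} and the bound $\norm{\Pi_2k_1}^2\le\E k_1^2-v'^2$ give, respectively,
\begin{equation}\label{eq:two}
 \Sigma\le1.128-x^2-\tfrac12(v^2+v'^2),
 \qquad
 \Sigma\le\Omega-\tfrac12v^2-v'^2+\tfrac12w^2+\tfrac16w'^2.
\end{equation}
To bound $\Omega$, apply Proposition~\ref{prop:local} to $k_0/\sqrt R$ and then use Lemma~\ref{lem:cost}.
For $0\le\delta\le0.24$ we have $\frac e2(1-\delta)>1.032$, so for both choices of $(\beta,R)$,
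\begin{equation}\label{eq:Omega}
 \Omega\le W+1.032\E k_1^2\le2(1-\delta)\eps+\beta\E h_3+R\,\Delta(\delta).
\end{equation}
It remains to control $w$ and $w'$ by the negative terms in \eqref{eq:Phi}.

Let $0<t\le1$, $0\le\theta\le\frac14$, $\mu,\mu'>0$, and $\mu_0=\min(\mu,\frac12)$.
Call $(t,\theta,\mu,\mu')$ \emph{admissible} if
\[
 \frac1\mu+\frac{(1-\theta)^2}{1.938}\le\frac2t,\qquad
 \frac1{\mu'}+\frac{(3-2\theta)^2}{1.938+t/2}+\theta^2\le\frac6t,\qquad
 \mu_0^2<2\mu'.
\]

\begin{proposition}\label{prop:reduction}
For admissible parameters, the number
\[
 J=\E h_3-2\theta\eps+2\theta^2-\tfrac\theta3W=y-1+(3-2\theta)\eps+2\theta^2-\tfrac\theta3W
\]
is nonnegative, and
\begin{equation}\label{eq:reduction}
 \Phi\le x^2+\lambda\Bigl[(1-t)(1.128-x^2)+t\Omega-\frac{y^2}6+\mu\eps J+\frac{\mu^2J^2}2+E(J)\Bigr],
\end{equation}
where $E(J)=\bigl((2\mu'-\mu\mu_0)J-\mu_0\eps\bigr)_+^2\big/(4\mu'-2\mu_0^2)$.
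\end{proposition}

\begin{proof}
Average the two bounds in \eqref{eq:two} with weights $1-t$ and $t$, and substitute into \eqref{eq:Phi}.
Since $1/\lambda+\frac12>1.938$, it suffices to prove
\begin{equation}\label{eq:goal}
 \bigl[\tfrac t2w^2-1.938v^2\bigr]+\bigl[\tfrac t6w'^2-(1.938+\tfrac t2)v'^2-\zeta_0^2\bigr]-\zeta_1^2-\tfrac12\zeta_2^2
 \le\mu\eps J+\tfrac12\mu^2J^2+E(J).
\end{equation}
Let $a=\norm{\Pi_1(k_2-\theta k_0)}$. Choose a linear form $Z$ in $Y$ with $\norm Z=1$ and $\ip{Z,k_2-\theta k_0}=a$. Put
\begin{gather*}
 a'=\ip{Z,h_2},\qquad M=\E[Z^2h_1],\qquad M'=\E[Z^2k_1],\\
 \chi=\ip{\Pi_3h_0,\Pi_3k_0},\qquad J'=\E(k_3-2\theta k_1)-\tfrac23\theta\chi.
\end{gather*}
Then $|a'|\le\zeta_2$ and $M\le\eps+\sqrt2\,\zeta_1$. Also $\frac23|\chi|\le\zeta_0$, because $|k_0|<\frac32$.
We have $w\le a+(1-\theta)v$ and $w'=J'-(3-2\theta)v'+\frac23\theta\chi$.
By Cauchy--Schwarz and admissibility, the two brackets in \eqref{eq:goal} are at most $\mu a^2$ and $\mu'J'^2$.

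Since $\Pi_1h_0=0$, Bessel's inequality gives $\E f_0^2\ge W+2\chi$ and $\E g_0^2\ge W-2\chi$.
Apply Lemma~\ref{lem:markov} to $f(\cdot,Y)$ and to $g(\cdot,Y)$ with $\rho=rZ$, and take expectations:
\[
 (J\pm J')-2r(a'\pm a)+r^2(M\pm M')\ge0\qquad\text{for all }r\in\R.
\]
Thus $J\ge|J'|$, $M\ge|M'|$, and $(a'\pm a)^2\le(M\pm M')(J\pm J')$.
Multiplying the last two bounds gives $a^2-a'^2\le M\sqrt{J^2-J'^2}$.
Adding the upper-sign inequality at $r$ to the lower-sign inequality at $-r$ gives $a^2\le MJ$.

Write $\sqrt{J^2-J'^2}=J-d$ with $0\le d\le J$.
The two bounds on $a$ give $\mu a^2-\frac12\zeta_2^2\le M(\mu J-\mu_0d)$.
After maximizing over $\zeta_1$, the left side of \eqref{eq:goal} is therefore at most
\[
 \eps(\mu J-\mu_0d)+\tfrac12(\mu J-\mu_0d)^2+\mu'd(2J-d).
\]
The maximum of this concave quadratic over $d\ge0$ is the right side of \eqref{eq:goal}.
\end{proof}

\appendix
\section{Lower bound certificate}\label{app}

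We prove Theorem~\ref{thm:game}. Suppose that $\Phi>0.88595$.
By \eqref{eq:Phi} and the first bound in \eqref{eq:two}, $\Phi\le0.305x^2+\lambda(1.128-y^2/6)$. Hence
\begin{equation}\label{eq:apriori}
 y^2+0.88<2.634x^2,\qquad\text{and so}\qquad\eps<0.422.
\end{equation}
Let $s=3-2\theta$. Since $2.634\cdot0.334<0.88$, Cauchy--Schwarz and \eqref{eq:apriori} give $y+\sqrt{0.334s^2-0.88}\le sx$.
Thus $J\le s-1+2\theta^2-\sqrt{0.334s^2-0.88}$. In particular,
\[
 J\le0.55\ \text{ if }\theta=0,\qquad J\le0.5\ \text{ if }\theta=0.15,\qquad J\le0.53\ \text{ if }\theta=0.25.
\]
Taking $\beta=0$ and $\delta=\frac56\eps$ in \eqref{eq:Omega} gives
\begin{equation}\label{eq:Omega1}
 \Omega\le2\eps-0.82\eps^2\qquad(\eps\le0.22).
\end{equation}
We reach a contradiction in each of three ranges of $\eps$. Direct substitution shows that all parameters used below are admissible.

\subsection{The range \texorpdfstring{$0\le\eps\le0.13$}{0 to 0.13}}

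Take $(t,\theta,\mu,\mu')=(1,\,0,\,0.674,\,0.434)$. Then $J=\E h_3$ and $y=1-3\eps+J$.
With $\beta=\frac15$ and $\delta=1.4\eps$, the bound \eqref{eq:Omega} gives
\begin{equation}\label{eq:Omega2}
 \Omega\le2\eps-1.499\eps^2+1.441\eps^3+J/5.
\end{equation}

First let $J\le3.4\eps^2$. Substituting \eqref{eq:Omega2} and $E(J)\le0.229J^2$ into \eqref{eq:reduction} gives
\[
 \Phi\le p(\eps)+\lambda J\bigl(1.674\eps+\eps^2-\tfrac2{15}\bigr),\qquad
 p(\eps)=0.88417+0.085\eps-1.084\eps^2+1.002\eps^3.
\]
For $\eps\le0.075$ the last term is nonpositive, and $p$ has its maximum at $\eps=0.0416\ldots$, where $p<0.88591$.
For $0.075\le\eps\le0.13$ the last term is at most $0.076(\eps-0.075)$, while $p(\eps)\le0.88488-0.06(\eps-0.075)$.
Their sum is below $0.8858$.

Now let $3.4\eps^2\le J\le0.55$, and use \eqref{eq:Omega1} in \eqref{eq:reduction}.
The resulting bound is convex in $J$ because $\mu^2>\frac13$, so we check the two endpoints.
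At $J=3.4\eps^2$, the bound \eqref{eq:Omega1} is at least as strong as \eqref{eq:Omega2}, and the previous paragraph applies.
At $J=0.55$ the bound is at most $0.818+0.561\eps-0.47\eps^2<0.883$.

\subsection{The range \texorpdfstring{$0.13\le\eps\le0.22$}{0.13 to 0.22}}

Take $(t,\theta,\mu,\mu')=(1,\,0.15,\,0.615,\,0.335)$.
Substitute \eqref{eq:Omega1} and $y\ge J+0.955-2.7\eps>0$ into \eqref{eq:reduction}.
The resulting bound is again convex in $J$. At the endpoints it is at most
\begin{align*}
 0.8944-0.012\eps-0.414\eps^2&<0.8859&&(J=0),\\
 0.815+0.364\eps-0.207\eps^2&<0.8851&&(J=0.5).
\end{align*}

\subsection{The range \texorpdfstring{$0.22\le\eps\le0.422$}{0.22 to 0.422}}

Take $\theta=\frac14$ and the parameters in the following table.
The column $\overline W$ bounds the right side of \eqref{eq:Omega} for $\beta=0$, with $\delta=0.2$ in the first row and $\delta=0.24$ in the others.
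The last two columns are values of the function $B$ defined below, rounded up.
\[
\begin{array}{c|cccc|cc}
 \text{range of }\eps&t&\mu&\mu'&\overline W&B(\text{left end})&B(\text{right end})\\\hline
 {[0.22,\,0.28]}&0.85&0.485&0.230&1.6\eps+0.0492&0.8856&0.8846\\
 {[0.28,\,0.325]}&0.70&0.390&0.174&1.52\eps+0.0728&0.8852&0.8858\\
 {[0.325,\,0.36]}&0.58&0.317&0.134&1.52\eps+0.0728&0.8856&0.8857\\
 {[0.36,\,0.422]}&0.45&0.241&0.097&1.52\eps+0.0728&0.8857&0.8847
\end{array}
\]
Put $r=\overline W-W\in[0,0.72]$ and $\bar y=\frac78-\frac52\eps+\frac1{12}\overline W$, so that $J+\bar y=y+r/12$.
By \eqref{eq:Omega}, $\Omega\le\overline W-0.031r$.
By \eqref{eq:apriori}, $y\le t+0.01$ in every row. Therefore
\[
 \frac{(J+\bar y)^2-y^2}6=\frac r{36}\Bigl(y+\frac r{24}\Bigr)\le\frac{r(t+0.04)}{36}\le0.031\,tr,
\]
and so $t\Omega-y^2/6\le t\overline W-(J+\bar y)^2/6$.
Substitute this and $E(J)\le E(0.53)$ into \eqref{eq:reduction}, and maximize over $J\in\R$:
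\[
 \Phi\le B(\eps):=x^2+\lambda\Bigl[(1-t)(1.128-x^2)+t\overline W+\frac{(\mu\eps-\bar y/3)^2}{2/3-2\mu^2}-\frac{\bar y^2}6+E(0.53)\Bigr].
\]
The term $E(0.53)$ vanishes outside the first row.

In each row $B$ is convex. Indeed, if $-c<0$ is the slope of $\bar y$, then $(\mu+c/3)^2/(2/3-2\mu^2)\ge c^2/6$.
Also $x^2$ has a positive total coefficient, and $E(0.53)$ is convex in $\eps$.
The endpoint values in the table now give $\Phi\le0.8858$.
This is the last contradiction, and Theorem~\ref{thm:game} follows. \qed

\end{document}
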